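# An elementary proof of the O(√h)-approximation for minimum-link paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitchell, Polishchuk and Sysikaski proved that a minimum-link path in a polygonal domain with n vertices and h holes can be approximated within a factor O(√h) in time O(n√h + n log n + h√h log h). We give a short proof that uses only textbook tools. It needs neither spanning trees of low stabbing number nor staged illumination. It also gives a stronger guarantee in the same time: O(opt + √h) links instead of O(opt·√h).

## 1. Introduction

Let P be a closed polygonal domain bounded by disjoint simple polygons. It has n vertices and at most h holes, where 1 ≤ h ≤ n. For distinct points s, t ∈ P, let opt be the least number of links in a polygonal s–t path in P. We work on the real RAM.

**Previous results.** Suri [10] computes an optimal path in a triangulated simple polygon in linear time. With holes, the algorithm of Mitchell, Rote and Woeginger [7] takes O(n²α(n) log² n) time. Mitchell, Polishchuk and Sysikaski [6] showed that (2−ε)-approximation is 3SUM-hard. Their main approximation theorem is the following.

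> **Theorem A** ([6, Theorem 2.7]). An s–t path with O(opt·√h) links can be found in time O(n√h + n log n + h√h log h).

I know of no later improvement or other proof. The proof in [6] has four ingredients:

1. The existence of spanning trees of stabbing number O(√h) (see [3]), with a subquadratic construction.
2. A procedure that turns such a tree into bridges cutting P into a simple polygon.
3. Linear-time staged illumination of a simple polygon.
4. A multicoloured version of that illumination in which colours block one another, analysed by merging colours.

The separate results of [6] on C-oriented paths are not considered here.

**What is new.** We prove the following without any of these ingredients.

> **Theorem B.** For every integer m with 1 ≤ m ≤ h, an s–t path with O(opt + h/m) links can be found deterministically in time O(n log n + nm + hm log m).

Taking m = ⌈√h⌉ gives O(opt + √h) links in the time of Theorem A. Since opt ≥ 1, Theorem A follows. The only tools we use are vertical decomposition and Graham's scan [2], and balanced search trees and breadth-first search [11].

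**The idea.** The relevant part of P consists of O(h) corridors joined at O(h) junctions. A line passing through several corridors can be raised until it touches the ceiling of one of them. So it suffices to follow one family of lines per corridor, namely those touching its ceiling. We follow each family only until it has reached m junctions. A search that is cut short exhibits m junctions at almost the same distance from s, and this can happen at only O(h/m) distances.

**Credit.** Corridors are standard; see Kapoor, Maheshwari and Mitchell [4]. So is approximating link distance by a graph on convex cells; see [5]. Truncated searches and the separate treatment of high-degree nodes come from the graph algorithms of Aingworth, Chekuri, Indyk and Motwani [1]. A budget m with a loss of h/m also occurs in [6, Proposition 2.6], where the bound is O(opt·√h) + h/m.

## 2. Trapezoids and straight paths

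Apply a shear x ↦ x + εy so that the vertices have distinct x-coordinates. A suitable ε is found by sorting. Cut P along the maximal vertical segment through each vertex. This gives the usual decomposition into O(n) closed trapezoids (some are triangles), computed by a plane sweep in O(n log n) time.

When the right side of one trapezoid meets the left side of another, call their intersection a *door*. Let G be the dual graph, whose nodes are the trapezoids and whose edges are the doors. It is connected and has one independent cycle per hole, so |E(G)| − |V(G)| ≤ h − 1. Because a maximal vertical segment contains at most one vertex of P, we also have:

- Each vertical side of a trapezoid carries at most two doors, one above the other. In particular, degrees in G are at most 4.
- Every vertical segment in P lies in a single trapezoid.
- Two trapezoids with a common point are at distance at most 2 in G.

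Fix trapezoids S ∋ s and T ∋ t. If S = T, output the segment st. From now on S ≠ T.

A path in G is *straight* if it crosses all its doors in the same direction (all rightwards or all leftwards) and some non-vertical line meets all its doors. Single nodes, single edges and subpaths of straight paths are straight. Since trapezoids are convex, the part of the line between the first and last doors lies in P. This segment meets both end trapezoids, and we call it a *witness* for the path.

For a path e with at least one door, put

$$L_e(a)=\max\{y-ax : (x,y)\text{ is the bottom end of a door of }e\},$$

$$U_e(a)=\min\{y-ax : (x,y)\text{ is the top end of a door of }e\}.$$

Then, as in [8],

$$\text{the line } y=ax+b \text{ meets all doors of } e \iff L_e(a)\le b\le U_e(a). \tag{1}$$

**Lemma 1.** G contains a simple S–T path that is a concatenation of at most 5·opt straight paths.

*Proof.* Take an optimal s–t path. Each non-vertical link traces a straight path in G, and each vertical link lies in a single node. At s, at t and at each bend, at most two further edges connect these pieces. We obtain an S–T walk made of at most opt + 2(opt + 1) ≤ 5·opt straight paths.

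While some node occurs twice, delete the part of the walk between the two occurrences. A straight path never repeats a node, so each piece is kept, deleted, or shortened to a prefix or suffix. The number of pieces therefore does not grow. ∎

## 3. The algorithm

We take a subgraph K of G and add undirected *shortcuts* to it, obtaining a graph H. Every edge of H joins the ends of a straight path and stores a witness.

**Step 1: corridors.** Repeatedly delete leaves of G other than S and T, and call the result K. It contains every simple S–T path of G. It has at most two leaves, and

$$\sum_{v\in K}(\deg_K v-2)=2|E(K)|-2|V(K)|\le 2h-2.$$

So K has at most 2h nodes of degree at least 3. Call these nodes, together with S and T, *junctions*. They cut K into O(h) paths, possibly closed, with O(n) edges in total.

Declare O(h) further nodes to be junctions so that each resulting piece has at most ⌈n/h⌉ edges. These pieces are the *corridors*. There are J = O(h) junctions and O(h) corridors.

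**Step 2: shortcuts inside corridors.** Starting from one end, cut each corridor greedily into *runs*. Each run is the longest straight prefix of what remains of the corridor. Join the first node of each run to all other nodes of that run, including the last.

**Step 3: shortcuts between junctions.** Direct every straight corridor from left to right. For each straight corridor e, going from u to v, consider the lines

$$\ell_a:\quad y=ax+U_e(a),\qquad a\in\mathbb R.$$

Call a junction w *lit* if some ℓ_a meets all doors of some directed path of straight corridors from v to w. The empty path is allowed, so v itself is lit. Find m lit junctions, or all of them if there are fewer than m, and join v to each. Do the same leftwards from u, with the same lines.

**Step 4: search.** Find a shortest S–T path in H by breadth-first search, and let D be its number of edges. Take the D witnesses along it. Connect s, the witnesses and t in order, using one segment inside each trapezoid of the path. Output the result, which lies in P and has at most 2D + 1 links.

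## 4. The number of links

Call a junction *heavy* if at least m junctions, itself included, lie within distance 1 of it in H. If v is not heavy, then every search from v in Step 3 found all its lit junctions.

**Lemma 2.** If a straight path in K contains no heavy junction, then its ends are at distance at most 9 in H.

*Proof.* First consider a straight path inside one corridor. By the greedy choice, it cannot contain a whole run together with the next edge. So it lies within two consecutive runs. Its ends are at distance at most 3 in H, via the first nodes of those runs.

Any other straight path can be cut at its first and last junctions. The two outer parts each lie inside one corridor and contribute at most 3 each. It remains to show that the middle part, if it has any edges, contributes at most 3.

The middle part consists of whole straight corridors e₁, …, e_r, listed from left to right. Some line y = ax + b meets all their doors. Choose e among these corridors to minimise U_e(a). Then, for every i,

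$$L_{e_i}(a)\le b\le U_e(a)\le U_{e_i}(a).$$

By (1), the raised line y = ax + U_e(a) still meets all the doors. It is one of the lines used for e in Step 3.

Let e go from u to v. The last junction of the path is lit in the search from v, and v is not heavy. So the last junction equals v or is adjacent to v in H. Likewise the first junction equals u or is adjacent to u. Finally, u and v are adjacent because e is a single run. ∎

**Lemma 3.** D < 13(5·opt + J/m).

*Proof.* The *level* of a node is its distance from S in H. Let π be the path of Lemma 1. It lies in K ⊆ H, so it goes from level 0 to level D and changes level by at most 1 at each step. Call the nodes where its straight pieces meet *corners*. There are at most 5·opt − 1 corners.

For 0 ≤ j < ⌊D/13⌋, let *block* j consist of all nodes with levels 13j, …, 13j + 12. We claim that each block contains a corner or at least m junctions.

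Let q be the first node of π at level 13j + 11, and let p be the last node before q at level 13j + 1. The subpath from p to q stays within levels 13j + 1, …, 13j + 11, and its ends are at distance at least 10 in H. If it contains no corner, it is straight, so by Lemma 2 it contains a heavy junction. All nodes within distance 1 of that junction lie in block j, and at least m of them are junctions. This proves the claim.

The blocks are disjoint, so ⌊D/13⌋ ≤ 5·opt − 1 + J/m. ∎

The output therefore has at most 2D + 1 = O(opt + h/m) links.

## 5. The running time

Step 1 takes O(n) time. Step 4 takes O(n + hm) time, which bounds the size of H.

**Step 2.** Suppose a path e crosses k doors, all in the same direction. Then L_e and U_e are envelopes of k linear functions given in order of slope. Graham's scan computes their sorted lists of breakpoints in O(k) time. Merging the two lists decides whether L_e(a) ≤ U_e(a) for some a.

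Straightness can thus be tested in linear time. Doubling followed by binary search finds a run of k edges, and a line through its doors, in O(k log n) time. So Step 2 takes O(n log n) time. We store L_e and U_e for every straight corridor e.

**Step 3.** This step consists of O(h) searches.

**Lemma 4.** Each search takes O(m(n/h + log m)) time.

*Proof.* By symmetry, consider the rightward search from the right end v of a straight corridor e. Every door it can reach lies strictly to the right of all doors of e. At such an abscissa x, the height of ℓ_a is

$$\min\{y'+a(x-x') : (x',y')\text{ is the top end of a door of }e\}.$$

This is a continuous, strictly increasing function of a. That has two consequences for the straight corridors f reachable from v.

(i) The set I(f) = {a : L_f(a) ≤ U_e(a) ≤ U_f(a)} of slopes for which ℓ_a meets all doors of f is a closed interval, possibly empty. It is computed in O(n/h) time by merging breakpoint lists.

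(ii) At most two directed corridors leave a junction, and they leave through doors that lie one above the other. Hence one of their intervals precedes the other, and the two share at most an endpoint. The same holds for the corridors entering a junction.

Let A(w) be the set of slopes that light w. Then A(v) = ℝ, and for w ≠ v,

$$A(w)=\bigcup_{f:\,z\to w}\bigl(A(z)\cap I(f)\bigr), \tag{2}$$

where f ranges over the straight corridors entering w from a lit junction z.

We evaluate (2) from left to right with a priority queue of junctions, keyed by the abscissa of their left sides. Initially the queue contains only v. Repeat the following until m junctions have been reported or the queue is empty:

- Remove the leftmost junction z and report it. Any slope in A(z) provides the witness for its shortcut.
- For each straight corridor f: z → w with A(z) ∩ I(f) ≠ ∅, add this set to A(w), and put w in the queue if it is not there.

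Keys increase strictly along directed corridors. By induction, when a junction is removed, all its lit predecessors have been processed, so its set is complete. Only lit junctions enter the queue. If the queue empties, all lit junctions have been reported.

Store each set A(w) as a balanced search tree of disjoint closed intervals. By (i) and (ii), the at most two sets A(z) ∩ I(f) are obtained from A(z) by O(1) splits. The tree A(z) is not needed again. By (ii), adding a set to A(w) is a concatenation, where we fuse the two extreme intervals if they touch.

Each iteration creates O(1) intervals and queue entries, so the trees and the queue have size O(m). Splits, concatenations and queue operations take logarithmic time [11]. Each of the at most m iterations therefore costs O(n/h + log m). Afterwards we clear the O(m) sets that were touched. ∎

Step 3 thus takes O(nm + hm log m) time. The total is O(n log n + nm + hm log m). Together with Lemma 3, this proves Theorem B, and hence Theorem A. ∎

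## 6. Two remarks

Neither remark is needed for the theorems.

**A distance map.** As in [6], we also obtain a linear-size approximate link distance map from s, although our working space is O(n + hm). Lemmas 1 and 3 apply to any target q ≠ s in any trapezoid X of K. So the label 2·level(X) + 1 is at least the link distance opt(q) from s to q, and it is O(opt(q) + h/m).

The trapezoids deleted in Step 1 form simple polygons, each attached to K by one door. Every path from s into such a polygon meets that door. Inside the polygon, add to the label at the door the exact link distance from the door, given by Suri's linear-size window partition [10]. The same guarantee then holds there.

**A faster implementation.** The interval I(f) can be computed in O(log n) time by a simultaneous binary search in the style of [9]. Choose x₀ strictly between the doors of e and those of f, and add ax₀ to each of U_e, L_f and U_f. The first function becomes strictly increasing and the other two strictly decreasing. So I(f) is determined by two crossings of an increasing function with a decreasing one.

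To find such a crossing, compare the median remaining breakpoint p of the increasing graph with the median remaining breakpoint q of the decreasing graph. By symmetry, suppose p is not to the right of q. If p is no higher than q, the crossing is not to the left of p. Otherwise it is to the left of q. Either way, half of one list is discarded. Once a list is exhausted, we know the relevant linear piece of that function, and an ordinary binary search finishes.

The running time in Theorem B becomes O((n + hm) log n). In particular, a path with O(opt + √h) links can be found in O(n log n + h√h log h) time.
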